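\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}

\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\spr}{sp}

\title{Sidorenko's star theorem for highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sidorenko proved that, for every graph $H$, no connected $n$-vertex graph has more $H$-colorings than the star $K_{1,n-1}$. The extensions to $K_{k,n-k}$ by Engbers and Galvin, Engbers, and Guggiari and Scott require $n$ to be large in terms of $H$. We prove an extension with no condition on $H$ or $n$: for an absolute constant $c$ and all $k\ge2$, every $\lceil ck^3\log k\rceil$-connected $n$-vertex graph $G$ satisfies $\hom(G,H)\le\hom(K_{k,n-k},H)$ for every $H$. It is enough that $G$ have a subgraph of this connectivity in which every other vertex has $k$ neighbors. We also show that connectivity linear in $k$ does not suffice.
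\end{abstract}

\section{Introduction and statement of results}

Let $G$ be a finite simple graph and let $H$ be a finite graph in which loops are allowed. An \emph{$H$-coloring} of $G$, or \emph{homomorphism} from $G$ to $H$, is a map $V(G)\to V(H)$ that takes edges to edges. We write $\hom(G,H)$ for the number of these maps. Suitable choices of $H$ make this the number of independent sets or of proper $q$-colorings of $G$.

The strongest results on maximizing $\hom(G,H)$ over a family of graphs hold for every $H$ and for $G$ of every order. One example is the bound $\hom(G,H)\le\hom(K_{d,d},H)^{n/2d}$ for $n$-vertex $d$-regular bipartite graphs. It is due to Galvin and Tetali \cite{GT}, following Kahn \cite{Kahn}, and was extended to triangle-free graphs by Sah, Sawhney, Stoner and Zhao \cite{SSSZ}. Another is the theorem of Sidorenko \cite{Sid} (see also \cite{CL,LM}) that every connected $n$-vertex graph $G$ satisfies
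\[
\hom(G,H)\le\hom(K_{1,n-1},H)=\sum_{i\in V(H)}|N(i)|^{n-1}.
\]

Engbers and Galvin \cite{EG} began the search for a version of Sidorenko's theorem for higher connectivity, in the form
\begin{equation}\label{eq-main}
\hom(G,H)\le\hom(K_{\delta,n-\delta},H).
\end{equation}
They proved the case $\delta=2$ for $2$-connected $G$, connected non-regular $H$, and $n$ large in terms of $H$. Engbers \cite{Eng} proved \eqref{eq-main} for the same $H$ and all connected $G$ of minimum degree at least $\delta$, with $n$ large in terms of $\delta$ and $H$. For $\delta\ge3$, Guggiari and Scott \cite{GS} extended this to all $H$, again with a threshold for $n$ that depends on $H$. Engbers asked whether, for non-regular $H$, the inequality holds for all $n\ge2\delta$. Cutler and Radcliffe \cite{CR} had shown this for independent sets.

Under these hypotheses on $G$ the dependence on $H$ cannot be removed. Since $\hom(G,K_q)=q^n-|E(G)|q^{n-1}+O_n(q^{n-2})$, a graph that satisfies \eqref{eq-main} for all $H$ has at least $\delta(n-\delta)$ edges, and a $\delta$-connected graph may have only about half as many. This leaves open whether \emph{any} fixed connectivity implies \eqref{eq-main} for all $H$ and $n$, even when $\delta=2$. Our main result shows that a fixed connectivity does, and that it is needed only on part of the graph.

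\begin{theorem}\label{thm-main}
There is an absolute constant $c$ with the following property. Let $\delta\ge2$, and let $G$ be an $n$-vertex graph with a $\lceil c\delta^3\log\delta\rceil$-connected subgraph $G_0$ such that every vertex outside $G_0$ has at least $\delta$ neighbors in $G_0$. Then for every graph $H$,
\[
\hom(G,H)\le\hom(K_{\delta,n-\delta},H).
\]
\end{theorem}

The theorem covers graphs with minimum degree exactly $\delta$ and $\delta n+O_\delta(1)$ edges. By the edge count above, $K_{\delta,n-\delta}$ therefore cannot be replaced by $K_{\delta+1,n-\delta-1}$. Taking $G_0=G$ gives a form of Sidorenko's theorem with common neighborhoods in place of neighborhoods.

\begin{corollary}\label{cor-main}
Let $k\ge2$ and let $G$ be a $\lceil ck^3\log k\rceil$-connected $n$-vertex graph. Then for every graph $H$,
\[
\hom(G,H)\le\hom(K_{k,n-k},H)=\sum_{i_1,\dots,i_k\in V(H)}|N(i_1)\cap\dots\cap N(i_k)|^{n-k}.
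\]
\end{corollary}

The stability arguments of \cite{EG,Eng,GS} lose factors that depend on $H$, so we argue differently, through the entropy of a uniformly random $H$-coloring. The right side of \eqref{eq-main} gives each vertex an entropy budget. A vertex colored after $\delta$ suitable neighbors stays within its budget, and a vertex colored after many neighbors saves some of it. The difficulty is to bound the excess at the vertices that are colored early. We show that high connectivity makes this excess a small fraction of the total saving, however unevenly the savings are distributed.

Several ingredients have precedents. Conditionally independent copies are used to count homomorphisms in \cite{KR,Sz}. Joining the parts of a dominating set by randomly sampled short paths is an idea of Censor-Hillel, Ghaffari and Kuhn \cite{CGK}. Their results on connected dominating sets necessarily lose a factor $\log n$. We avoid this loss with a lemma on submodular functions, built on the convolution operation of Edmonds \cite{Edm}, which lets us sample only once.

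Counting edges suggests that connectivity about $2k$ might be enough in Corollary \ref{cor-main}. In fact no constant multiple of $k$ is enough. Let $G_d$ consist of two copies of $K_{d,d}$, with each vertex of one copy joined to the corresponding vertex of the other. This graph is bipartite and $d$-connected.

\begin{theorem}\label{thm-lower}
Fix a positive integer $a$. For all sufficiently large $k$ there is a connected non-regular graph $H$ such that, with $n=4ak$,
\[
\hom(G_{ak},H)>\hom(K_{k,n-k},H).
\]
\end{theorem}

Thus the connectivity needed in Corollary \ref{cor-main} is superlinear in $k$ and at most $O(k^3\log k)$. We do not determine its order of growth.

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-lower}}

\begin{convention}
Logarithms are natural. We write $\Ent$ for entropy and $\Inf$ for mutual information. We abbreviate $\{u\}$ to $u$, and for numbers $x_u$ we put $x(A)=\sum_{u\in A}x_u$.
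\end{convention}

By a \emph{polymatroid} we mean a nondecreasing submodular function $J$ on the subsets of a finite set; we do not require $J(\emptyset)=0$. The quantity $J(A\mid B)=J(A\cup B)-J(B)$ is then nonnegative, subadditive in $A$ and nonincreasing in $B$. The \emph{spread} of a nonempty set $E$ is
\[
\spr_J(E)=\max_{t\in E}J(E\mid t),
\]
which is nondecreasing in $E$. For a partition $\calP$, let $\calP[E]$ be one less than the number of classes that meet $E$. Both $\spr_J(\emptyset)$ and $\calP[\emptyset]$ are taken to be $0$.

\begin{lemma}\label{lem-poly}
Let $J$ be a polymatroid on a nonempty set $R$, let $\tau>0$, and put $\tau_j=2^j\tau$. There are $\ell\ge0$ and partitions $\calP_1,\dots,\calP_\ell$ of $R$, each with at least two classes, such that
\[
\spr_J(R)\le\tau|R|+\sum_{j=1}^\ell\tau_j|\calP_j|
\qquad\text{and}\qquad
\spr_J(E)\ge\frac12\sum_{j=1}^\ell\tau_j\calP_j[E]\quad\text{for all }E\subseteq R.
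\]
\end{lemma}

\begin{proof}
Let $J_0=J$ and let $\calP_0$ be the partition into singletons. Given $J_j$ and $\calP_j$, let $\nu_j(B)$ be the number of classes of $\calP_j$ contained in $B$, and put
\[
J_{j+1}(A)=\min_{A\subseteq B\subseteq R}\bigl(J_j(B)-\tau_j\nu_j(B)\bigr).
\]
This function is nondecreasing. Since $J_j-\tau_j\nu_j$ is submodular, taking the union and intersection of two minimizers shows that $J_{j+1}$ is submodular. Put $s$ and $t$ in the same class of $\calP_{j+1}$ when $J_{j+1}(s\mid t)=J_{j+1}(t\mid s)=0$.

If $B$ meets a class of $\calP_j$ without containing it, then adding the rest of the class preserves $J_j(B)$ and increases $\nu_j(B)$. So every minimizer is a union of classes of $\calP_j$, and it follows that $\calP_j$ refines $\calP_{j+1}$.

We claim that for nonempty $E$,
\begin{equation}\label{eq-drop}
\spr_{J_{j+1}}(E)\le\spr_{J_j}(E)-\tau_j\calP_{j+1}[E].
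\end{equation}
Choose $t\in E$ with $J_{j+1}(t)$ least, and let $B$ be a minimizer for $\{t\}$. If $s\in E\cap B$, then $J_{j+1}(\{s,t\})=J_{j+1}(t)\le J_{j+1}(s)$, so $s$ and $t$ are in the same class of $\calP_{j+1}$. Hence at least $\calP_{j+1}[E]$ classes of $\calP_j$ meet $E$ and are disjoint from $B$. Adding to $B$ all the classes that meet $E$ gives
\[
J_{j+1}(E)\le J_j(B\cup E)-\tau_j\nu_j(B)-\tau_j\calP_{j+1}[E]
=J_{j+1}(t)+J_j(E\mid B)-\tau_j\calP_{j+1}[E].
\]
As $J_j(E\mid B)\le J_j(E\mid t)$, this proves \eqref{eq-drop}.

Spreads are nonnegative, so \eqref{eq-drop} with $E=R$ shows that there is a least $\ell\ge0$ for which $\calP_{\ell+1}$ has one class. Summing \eqref{eq-drop} gives the second inequality of the lemma. For the first, note that $J_{j+1}(R)=J_j(R)-\tau_j|\calP_j|$ and $J_{j+1}(t)\le J_j(t)$ for all $t$. Thus $\spr_{J_j}(R)\le\spr_{J_{j+1}}(R)+\tau_j|\calP_j|$, while $\spr_{J_{\ell+1}}(R)=0$.
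\end{proof}

The next lemma puts $G$ into a standard form.

\begin{lemma}\label{lem-reduce}
Suppose that $G$ has a $(2\kappa+\delta)$-connected subgraph $G_0$ in which every other vertex has at least $\delta$ neighbors. For every $H$ there is a graph $G^*$ on the same vertex set, with $\hom(G,H)\le\hom(G^*,H)$, and a partition $V\cup Z\cup O$ of the vertices such that in $G^*$:
\begin{itemize}
\item $V$ induces a $2\kappa$-connected graph;
\item $|Z|=\delta$, and at least $2\kappa$ vertices of $V$ are adjacent to all of $Z$;
\item every vertex of $O$ has neighborhood exactly $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be a nonempty independent set in a graph. For an $H$-coloring $f$ of the other vertices, let $d_v(f)$ be the number of colors available to $v\in F$. By the AM--GM inequality,
\[
\sum_f\prod_{v\in F}d_v(f)\le\max_{v\in F}\sum_fd_v(f)^{|F|}.
\]
So we may give all vertices of $F$ the neighborhood of a suitable one of them without decreasing the number of $H$-colorings.

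Let $O=V(G)\setminus V(G_0)$. Keep only the edges of $G_0$ and $\delta$ edges from each vertex of $O$ to $G_0$. Apply the observation to $O$, and call the resulting common neighborhood $Z$. (If $O$ is empty, let $Z$ be any $\delta$ vertices.) Put $V=V(G_0)\setminus Z$. Every vertex of $Z$ has at least $2\kappa$ neighbors in $V$. Now delete the edges inside $Z$ and apply the observation to $Z$.
\end{proof}

\noindent\textbf{The entropy budget.}
Let $\kappa=\lceil c_0\delta^3\log\delta\rceil$, where $c_0$ is a sufficiently large absolute constant, and put
\[
m=n-\delta,\qquad \alpha=10^{-5},\qquad p=1000\delta/\kappa\le1/8.
\]
Choose $c$ so that $c\delta^3\log\delta\ge2\kappa+\delta$. To prove Theorem \ref{thm-main} we may assume that $G$ has the form $G^*$ of Lemma \ref{lem-reduce} and that $\hom(G,H)>0$. Let $X=(X_v)_{v\in V(G)}$ be a uniformly random $H$-coloring of $G$, and write $X_A=(X_v)_{v\in A}$. The following notation stays in force until that theorem is proved.

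A \emph{random labeling} gives each vertex of $V$ independently a label $0,1,2,3$ or $4$, with respective probabilities $\frac14,p,p,\frac14,\frac12-2p$. Let $T$ consist of $Z$ and the vertices with labels $0,1,2,3$. Entropies are always computed with the labeling, and any other random choice of vertex sets, held fixed. For $u\in V$, the number $\Ent(X_u\mid X_{T\setminus u})$ is thus a function of the labels of the other vertices. Choose a real number $e_u$ with
\begin{equation}\label{eq-quantile}
\Pr\bigl[\Ent(X_u\mid X_{T\setminus u})<e_u\bigr]\le\alpha\le\Pr\bigl[\Ent(X_u\mid X_{T\setminus u})\le e_u\bigr].
\end{equation}
Obtain $V'$ from $V$ by removing $\kappa$ vertices with the smallest values of $e_u$. Then $G[V']$ is $\kappa$-connected, and every vertex of $V\cup Z$ has at least $\kappa$ neighbors in $V'$.

For $u\in V'$, call a set $A\subseteq(V\cup Z)\setminus u$ \emph{admissible for $u$} if $\Ent(X_u\mid X_A)\ge e_u$ and $|A\cap N(u)\cap V'|\ge\kappa/8$. Call $u\in V'$ \emph{typical} in a labeling if $\Ent(X_u\mid X_{T\setminus u})\ge e_u$ and $u$ has at least $\kappa/8$ neighbors in $V'$ with label $0$. In that case $T\setminus u$ is admissible for $u$. Whether $u$ is typical does not depend on its own label. By \eqref{eq-quantile} and Chernoff's bound, $u$ is typical with probability at least $1-2\alpha$.

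Let $\beta$ be the minimum of $\Ent(X_S)$ over all triples $(u,A,S)$ in which $u\in V'$, the set $A$ is admissible for $u$, and $S$ is a $\delta$-subset of $A\cap N(u)$. Fix a triple $(r,A_r,S_0)$ attaining it. Define the budget $\theta$ and the savings $x_u$, for $u\in V$, by
\[
\beta+m\theta=\log\hom(K_{\delta,m},H),\qquad x_u=\theta-e_u.
\]
Our goal is to show that $\Ent(X)\le\beta+m\theta$.

Suppose that $Y$ is a random $\delta$-tuple of vertices of $H$, all of them always adjacent to $X_v$. Then $Y$, together with $m$ conditionally independent copies of $X_v$ given $Y$, is a random $H$-coloring of $K_{\delta,m}$. Hence
\begin{equation}\label{eq-basic}
\Ent(Y)+m\Ent(X_v\mid Y)\le\beta+m\theta.
\end{equation}
In particular,
\begin{equation}\label{eq-pin}
\Ent(X_u\mid X_S)\le\theta\quad\text{if $A$ is admissible for $u$ and $S$ is a $\delta$-subset of $A\cap N(u)$.}
\end{equation}
This gives $x_u\ge0$ for $u\in V'$, and so for all $u\in V$. Some $u\in V'$ is adjacent to all of $Z$, and a labeling in which $u$ is typical shows that $\Ent(X_Z)\ge\beta$. So \eqref{eq-basic} also gives
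\begin{equation}\label{eq-outer}
\Ent(X_v\mid X_Z)\le\theta\quad\text{for all }v\in O.
\end{equation}

For disjoint vertex sets $F$ and $A$, by \emph{$\delta$ copies of $X_F$ over $X_A$} we mean $\delta$ random variables that, given $X$, are independent and each have the conditional distribution of $X_F$ given $X_A$. Each copy has the same joint distribution with $X_A$ as $X_F$ has. The next lemma says that copies of one vertex bring its neighbors almost within budget.

\begin{lemma}\label{lem-copies}
Let $A$ be admissible for $u$, and let $Y$ consist of $\delta$ copies of $X_u$ over $X_A$. Then $\Ent(X_v\mid Y)\le\theta+2\delta x_u/n$ for every $v\in A\cap N(u)$.
\end{lemma}

\begin{proof}
Put $\eta=(\beta-\Ent(Y))/m$. For $v\in A\cap N(u)$ every coordinate of $Y$ is adjacent to $X_v$, so \eqref{eq-basic} gives $\Ent(X_v\mid Y)\le\theta+\eta$. Take a $\delta$-subset $S$ of $A\cap N(u)$. Since $\Ent(Y\mid X_S)\ge\Ent(Y\mid X_A)\ge\delta e_u$, we have
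\[
\Ent(Y)=\Ent(X_S)+\Ent(Y\mid X_S)-\Ent(X_S\mid Y)\ge\beta+\delta e_u-\delta(\theta+\eta).
\]
Thus $(m-\delta)\eta\le\delta x_u$, and $m-\delta\ge n/2$.
\end{proof}

\noindent\textbf{Spreading information through the graph.}
Suppose that an admissible set $A_u$ has been chosen for each $u\in V'$. Let $Y_u$ consist of $\delta$ copies of $X_u$ over $X_{A_u}$, with the $Y_u$ independent given $X$. For $E\subseteq V'$ write $Y_E=(Y_u)_{u\in E}$ and put
\[
J(E)=\Inf(Y_E;X)=\Ent(Y_E)-\sum_{u\in E}\Ent(Y_u\mid X).
\]
The first expression is nondecreasing and the second is submodular, so $J$ is a polymatroid. By \eqref{eq-pin}, for every $\delta$-subset $S$ of $A_u\cap N(u)$,
\begin{equation}\label{eq-small}
\Inf(Y_u;X\mid X_S)=\Ent(Y_u\mid X_S)-\Ent(Y_u\mid X)\le\delta\theta-\delta e_u=\delta x_u.
\end{equation}
The next two lemmas hold for every choice of the sets $A_u$.

Given a labeling, call $u\in V'$ an \emph{anchor} if it is typical, it has label $3$, and for each $i\in\{1,2\}$ the set $A_u\cap N(u)\cap V'$ contains $\delta$ typical vertices with label $i$. Fix a set $S^i_u$ of $\delta$ such vertices. The members of $S^1_u\cup S^2_u$ are the \emph{pins} of $u$. For a set $Q$ of anchors put $S^i(Q)=\bigcup_{u\in Q}S^i_u$ and $S(Q)=S^1(Q)\cup S^2(Q)$. Two anchors are \emph{linked} if they are adjacent or have a common pin.

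\begin{lemma}\label{lem-local}
Fix a labeling. If a nonempty set $Q$ of anchors is connected by links, then
\[
\spr_J(Q)\le25\delta^3x(Q)+12\delta^2x(S(Q)).
\]
\end{lemma}

\begin{proof}
Let $T^*$ be the set of typical vertices in $T\cap V'$, and put $g(A)=\Ent(X_A)-e(A)$ for $A\subseteq T^*$. This is a polymatroid, because $\Ent(X_u\mid X_{T\setminus u})\ge e_u$ for $u\in T^*$.

Suppose that $A,F,L\subseteq T^*$, that $F$ is disjoint from $A\cup L$ and has no vertex with label $0$, and that every vertex of $L$ has a neighbor in $F$. We claim that
\begin{equation}\label{eq-step}
g(L\mid A)\le\delta\,g(F\mid A)+2\delta\,x(F)+x(L).
\end{equation}
Let $Y$ consist of $\delta$ copies of $X_F$ over $X_{T\setminus F}$. The chain rule gives $\Ent(X_F\mid X_{T\setminus F})\ge e(F)$, so
\[
\Inf(Y;X\mid X_A)\le\delta\Ent(X_F\mid X_A)-\delta e(F)=\delta\,g(F\mid A).
\]
The set $T\setminus F$ is admissible for every $u\in F$. By Lemma \ref{lem-copies}, each $v\in L$ therefore has $\Ent(X_v\mid Y)\le\theta+2\delta x(F)/n$. With $L'=L\setminus A$ we obtain
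\[
\Ent(X_{L'}\mid X_A)\le\Inf(Y;X\mid X_A)+\Ent(X_{L'}\mid Y)\le\delta\,g(F\mid A)+\theta|L'|+2\delta\,x(F).
\]
Subtracting $e(L')$ proves \eqref{eq-step}.

Fix $t\in Q$, and let $Q_j$ be the set of anchors at distance $j$ from $t$ in the graph of links on $Q$. Fix $j$ and $i\in\{1,2\}$, and put $A=S^i(Q_j)$ and $A'=S^{3-i}(Q_j)$. Let $L^i$ be the set of vertices in $Q_{j+1}$ with a neighbor in $Q_j\cup A'$. By \eqref{eq-pin} we have $g(Q_j\mid A)\le x(Q_j)$. Apply \eqref{eq-step} three times, with $F=Q_j$, then $F=Q_j\cup A'$, and then $F=L^i$. The labels and the disjointness of $Q_j$ and $Q_{j+1}$ ensure its hypotheses. We get
\begin{align}
g(A'\mid A)&\le3\delta\,x(Q_j)+x(A'),\label{eq-first}\\
g(L^i\mid A)&\le6\delta^2x(Q_j)+3\delta\,x(A')+x(Q_{j+1}),\notag\\
g(S(L^i)\mid A)&\le6\delta^3x(Q_j)+3\delta^2x(A')+3\delta\,x(Q_{j+1})+x(S(Q_{j+1})).\notag
\end{align}
Every vertex of $Q_{j+1}$ is linked to a vertex of $Q_j$, so $Q_{j+1}=L^1\cup L^2$. Adding the last inequality for $i=1,2$ gives
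\[
g(S(Q_{j+1})\mid S(Q_j))\le12\delta^3x(Q_j)+3\delta^2x(S(Q_j))+6\delta\,x(Q_{j+1})+2x(S(Q_{j+1})).
\]
Anchors with a common pin are linked, so each pin lies in at most two of the sets $S(Q_j)$. Summing over $j$, and using \eqref{eq-first} once more with $j=0$ and $i=1$, we find
\begin{equation}\label{eq-pins}
g(S(Q))-g(S^1_t)\le21\delta^3x(Q)+11\delta^2x(S(Q)).
\end{equation}

It remains to compare $J$ with $g$. Lemma \ref{lem-copies} gives
\[
J(t)\ge\Ent(X_{S^1_t})-\Ent(X_{S^1_t}\mid Y_t)\ge g(S^1_t)-x(S^1_t)-2\delta x_t.
\]
Write $X^i=X_{S^i(Q)}$. By \eqref{eq-small} and the conditional independence of the $Y_u$, we have $\Inf(Y_Q;X\mid X^i)\le\delta x(Q)$. Also $\Inf(Y_Q;X^1)\le\Inf(X^2;X^1)+\Inf(Y_Q;X\mid X^2)$. Therefore
\[
J(Q)=\Inf(Y_Q;X^1)+\Inf(Y_Q;X\mid X^1)\le\Inf(X^1;X^2)+2\delta x(Q).
\]
The sets $S^1(Q)$ and $S^2(Q)$ are disjoint and $g$ is nondecreasing, so
\[
\Inf(X^1;X^2)=g(S^1(Q))+g(S^2(Q))-g(S(Q))\le g(S(Q)).
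\]
Together with \eqref{eq-pins}, these estimates bound $J(Q)-J(t)$ as required.
\end{proof}

We now use the connectivity of $G[V']$.

\begin{lemma}\label{lem-global}
There is an absolute constant $c_1$, independent of $c_0$, such that every dominating set $R$ of $G[V']$ satisfies
\[
\spr_J(R)\le c_1\delta^3\bigl(x(R)+x(V')/\kappa\bigr).
\]
\end{lemma}

\begin{proof}
We first show that in a random labeling any four or fewer given vertices of $V'$ are all anchors with probability at least $0.003$. Fix $u\in V'$ and let $s=|A_u\cap N(u)\cap V'|$, so that $ps\ge125\delta$. Fix $i\in\{1,2\}$. The probability that fewer than $ps/2$ of these $s$ vertices have label $i$ is at most $\exp(-ps/8)\le\alpha$. The expected number that have label $i$ and are not typical is at most $2\alpha ps$, so there are more than $ps/4$ of those with probability at most $8\alpha$. Hence $u$ meets all the requirements of an anchor, apart from the one on its own label, with probability at least $1-20\alpha$. The assertion follows because $4^{-4}-80\alpha>0.003$.

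Put $y_u=\delta^3x_u$ and $\varepsilon=1/200000$. Let $\pi:V'\to R$ fix $R$ and send every other vertex to a neighbor in $R$. Take $\tau>0$ and apply Lemma \ref{lem-poly} to $J$ on $R$. Call a class $C$ of $\calP_j$ \emph{heavy} if $\pi^{-1}(C)$ has at least $\kappa/2$ vertices $u$ with $y_u>\varepsilon\tau_j$, and \emph{light} otherwise. (A set that occurs as a class for several $j$ is treated separately for each.) Split $\sum_j\tau_j|\calP_j|$ accordingly as $\Lambda_{\rm heavy}+\Lambda_{\rm light}$. Then
\begin{equation}\label{eq-heavy}
\Lambda_{\rm heavy}\le\frac2\kappa\sum_{u\in V'}\ \sum_{j:\,\tau_j<y_u/\varepsilon}\tau_j\le\frac{4y(V')}{\varepsilon\kappa}.
\end{equation}

To bound $\Lambda_{\rm light}$ we build a random set $W\subseteq V'$. Let $W_0$ contain each vertex of $V'$ independently with probability $1/\kappa$, and start with $W=R\cup W_0$. Consider a light class $C$ of $\calP_j$. Independently of $W_0$, fix $t\in C$, $t'\in R\setminus C$ and $\kappa$ internally disjoint paths from $t$ to $t'$ in $G[V']$. On each path take the first edge $uv$ with $\pi(u)\in C$ and $\pi(v)\notin C$. As $C$ is light, at least $\kappa/2$ of the paths have $u=t$ or $y_u\le\varepsilon\tau_j$. Their vertices $v$ are distinct, except that several may equal $t'$. So with probability at least $1-(1-1/\kappa)^{\kappa/2}>1/3$, one of these paths has $v\in R\cup W_0$. If this happens, choose one such path and add its vertex $u$ to $W$. After doing this for all light classes we have
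\[
\E\,y(W)\le y(R)+y(V')/\kappa+\varepsilon\Lambda_{\rm light}.
\]

Take a random labeling independent of $W$, and let $Q$ range over the components of the graph of links on the anchors in $W$. The sets $S(Q)$ are disjoint and consist of vertices of $V'$ with label $1$ or $2$. By Lemma \ref{lem-local},
\begin{equation}\label{eq-up}
\E\sum_Q\spr_J(Q)\le25\,\E\,y(W)+24p\delta^2x(V')\le25y(R)+\frac{24025\,y(V')}{\kappa}+\frac{\Lambda_{\rm light}}{8000}.
\end{equation}

Call a class of $\calP_j$ \emph{joined} if some $Q$ meets both it and another class of $\calP_j$. If an edge $uv$ was chosen for a light class $C$, then $\pi(u),u,v,\pi(v)$ all lie in $W$, and consecutive ones are equal or adjacent. If they are all anchors, then $C$ is joined. So each light class is joined with probability at least $0.001$. The number of joined classes of $\calP_j$ is at most $2\sum_Q\calP_j[Q\cap R]$. Lemma \ref{lem-poly} now gives
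\[
\E\sum_Q\spr_J(Q)\ge\E\sum_Q\spr_J(Q\cap R)\ge\frac12\sum_j\tau_j\,\E\sum_Q\calP_j[Q\cap R]\ge\frac{\Lambda_{\rm light}}{4000}.
\]
Comparison with \eqref{eq-up} shows that $\Lambda_{\rm light}$ is at most an absolute constant times $y(R)+y(V')/\kappa$. By \eqref{eq-heavy}, the same is true of $\Lambda_{\rm heavy}$. Since $\spr_J(R)\le\tau|R|+\Lambda_{\rm heavy}+\Lambda_{\rm light}$, letting $\tau\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $x^*=\max_{u\in V'}x_u$ and $\Gamma=x(V')+\kappa x^*$. The largest possible excess over the budget, once $S_0$ has been colored, is
\[
D=\max_{B\subseteq(V\cup Z)\setminus S_0}\bigl(\Ent(X_B\mid X_{S_0})-\theta|B|\bigr).
\]
We show that $D$ is a small multiple of $\Gamma$, and then that a fixed multiple of $\Gamma$ can be saved.

\medskip

\noindent\textbf{The excess.}
Let $B=\{v_1,\dots,v_b\}$ attain the maximum, and put
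\[
d_i=\Ent(X_{v_i}\mid X_{S_0},X_{v_1},\dots,X_{v_{i-1}})-\theta,
\]
so that $D=\sum_id_i$. Comparing $B$ with $B\setminus v_i$ shows that $\Ent(X_{v_i}\mid X_{(S_0\cup B)\setminus v_i})\ge\theta$. Hence every $d_i$ is nonnegative.

The set $A_r$ was fixed in the definition of $\beta$. For each $u\in V'\setminus r$, independently, take a random labeling conditioned on $u$ being typical, and let $A_u=T\setminus u$. Any given vertex of $(V\cup Z)\setminus u$ lies in $A_u$ with probability at least $\frac12-2\alpha>\frac13$. Independently again, let $R_0$ contain each vertex of $V'$ with probability $p_0=(\log\kappa)/\kappa$. Let $R$ consist of $r$, the set $R_0$, and all vertices of $V'$ with no neighbor in $R_0$. Then $R$ dominates $G[V']$. Each $u\in V'\setminus r$ lies in $R$ with probability at most $p_0+(1-p_0)^\kappa\le2p_0$, so $\E\,x(R)\le2p_0\Gamma$.

Call $v_i$ \emph{covered} if $v_i\in A_t\cap N(t)$ for some $t\in R$. As $v_i$ has at least $\kappa-1$ neighbors in $V'\setminus r$, it is covered with probability at least $1-(1-p_0/3)^{\kappa-1}\ge1/2$. Fix an outcome of these random choices, and define $Y_u$ and $J$ as above. If $v_i$ is covered, then Lemma \ref{lem-copies} gives
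\[
\Inf(X_{v_i};Y_R\mid X_{S_0},X_{v_1},\dots,X_{v_{i-1}})\ge d_i-2\delta x(R)/n.
\]
By the chain rule and \eqref{eq-small},
\begin{align*}
\sum_{v_i\text{ covered}}d_i-2\delta x(R)&\le\Inf(X;Y_R\mid X_{S_0})\\
&\le\Inf(X;Y_r\mid X_{S_0})+\Inf(X;Y_R\mid Y_r)\le\delta x_r+\spr_J(R).
\end{align*}
Apply Lemma \ref{lem-global} and take expectations. Since $x_r\le x(R)$ and $x(V')/\kappa\le p_0\Gamma$, we obtain
\begin{equation}\label{eq-excess}
D\le c_2\,\frac{\delta^3\log\kappa}{\kappa}\,\Gamma,
\end{equation}
where $c_2$ is an absolute constant independent of $c_0$.

\medskip

\noindent\textbf{The saving.}
Take a random labeling. Let $U$ be the set of vertices $u\in V\setminus S_0$ that have label $4$ and satisfy $\Ent(X_u\mid X_{T\setminus u})\le e_u$, and put $B'=(V\cup Z)\setminus(S_0\cup U)$. Then $Z\subseteq T\subseteq S_0\cup B'$. Reveal $X$ on $S_0$, $B'$, $U$ and $O$, in this order. Using \eqref{eq-outer} at the last step, we get
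\[
\Ent(X)\le\beta+(\theta|B'|+D)+e(U)+\theta|O|=\beta+m\theta+D-x(U).
\]
By \eqref{eq-quantile}, each vertex of $V\setminus S_0$ lies in $U$ with probability at least $\alpha/4$. The $\kappa$ vertices of $V\setminus V'$ all have $x_u\ge x^*$, so
\[
x(V\setminus S_0)\ge x(V')-\delta x^*+(\kappa-\delta)x^*\ge\Gamma/2.
\]
Hence some labeling has $x(U)\ge\alpha\Gamma/8$. If $c_0$ is large enough, then \eqref{eq-excess} gives $D\le\alpha\Gamma/8$ for every $\delta\ge2$. Therefore
\[
\log\hom(G,H)=\Ent(X)\le\beta+m\theta=\log\hom(K_{\delta,n-\delta},H).\qedhere
\]
\end{proof}

We turn to Theorem \ref{thm-lower}, and start with fresh notation. Put $\rho=4a-1$ and $\sigma=4^{-\rho}$. Choose an integer $s\ge3$ such that $M=s/\sigma$ exceeds $2\sigma^{-4a}$. For a family $\calA$ of $s$-subsets of $[M]=\{1,\dots,M\}$, let $\mu(\calA)=|\calA|/\binom Ms$.

Two such families are \emph{cross-intersecting} if every member of one meets every member of the other. We use Hilton's form of the Kruskal--Katona theorem (see \cite{FK} for a proof): if two families are cross-intersecting, then so are the initial segments of the lexicographic order that have the same sizes.

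\begin{lemma}\label{lem-cross}
If $\calA$ and $\calB$ are nonempty and cross-intersecting, then $\mu(\calA)\mu(\calB)^\rho\le\sigma^{1+\rho}$, with equality only if $\mu(\calA)=\mu(\calB)=\sigma$.
\end{lemma}

\begin{proof}
It suffices to prove strict inequality when $\mu(\calB)\ge\mu(\calA)$ and $\mu(\calB)>\sigma$. We may assume that both families are initial segments. Let $j\ge1$ be largest such that $\calB$ contains every $s$-set meeting $[j]$. Then every member of $\calA$ contains $[j]$. So $\mu(\calA)\le\sigma^j$, while $\mu(\calB)\le(j+1)\sigma$. If $j\ge2$ we are done, since $j+1\le3^{j-1}$ and $3^\rho\sigma<1$. So let $j=1$. If $\mu(\calA)\le2\sigma^2$ we are again done, since $2^{\rho+1}\sigma<1$.

Otherwise, let $\calD_i$ be the initial segment consisting of the $s$-sets that contain $1$ and meet $\{2,\dots,i\}$. Take $i$ largest with $\calD_i\subseteq\calA$. As $\mu(\calD_3)\le2\sigma^2$, we have $i\ge3$. Some member of $\calB$ avoids $1$, and every such member contains $\{2,\dots,i\}$. Hence $i\le s+1$ and $\mu(\calB)\le\sigma+\sigma^{i-1}$. A random $s$-set containing $1$ avoids $\{2,\dots,i+1\}$ with probability at least $2^{-i}$, so $\mu(\calA)\le\mu(\calD_{i+1})\le\sigma(1-2^{-i})$. Since $8\rho\sigma<1$,
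\[
\mu(\calA)\mu(\calB)^\rho\le\sigma^{1+\rho}\exp\bigl(\rho\sigma^{i-2}-2^{-i}\bigr)<\sigma^{1+\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Put $d=ak$, $n=4d$ and $m=n-k=\rho k$, and write $t(F,H)=\hom(F,H)/|V(H)|^{|V(F)|}$. Let $H_0$ be the graph on the $s$-subsets of $[M]$ in which two sets, equal or not, are adjacent when they intersect. Let $z$ be the number of ordered pairs $(\calA,\calB)$ attaining equality in Lemma \ref{lem-cross}. Taking both families to consist of the sets through a fixed point shows that $z\ge M$ and that $t(K_{k,m},H_0)\ge\sigma^n$.

Classify the $H_0$-colorings of a complete bipartite graph by the images of its two sides, which form a cross-intersecting pair. As $k\to\infty$, Lemma \ref{lem-cross} gives
\[
t(K_{k,m},H_0)\le(z+o(1))\sigma^n,\qquad t(K_{d,d},H_0)\ge(z-o(1))\sigma^{2d}.
\]
Define $w\in(0,1]$ by $w^{km}=t(K_{k,m},H_0)$. Then $w^{2d}\ge\sigma^{2an/m}\ge\sigma^{4a}$. Since $z\sigma^{4a}>2$, all large $k$ satisfy
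\begin{equation}\label{eq-gap}
t(K_{d,d},H_0)^2\,w^{2d}>w^{km}.
\end{equation}
Fix such a $k$. Jensen's inequality, applied once to each side of the bipartition, gives
\begin{equation}\label{eq-jensen}
t(K_{i,j},H_0)\le t(K_{k,m},H_0)^{ij/(km)}=w^{ij}\qquad(0\le i\le k,\ 0\le j\le m).
\end{equation}

Form an edge-weighted graph $H_1$ from two disjoint copies of the $\ell$th tensor power of $H_0$, with edges of weight $1$, by joining every pair of vertices in different copies with an edge of weight $w^\ell$. Densities in $H_1$ count each map with the product of its edge weights. Sending the two halves of $G_d$ to different copies shows that
\[
t(G_d,H_1)\ge2^{-n}\bigl(t(K_{d,d},H_0)^2\,w^{2d}\bigr)^\ell.
\]
Now condition on which copy receives each vertex of $K_{k,m}$. If the first copy receives $i$ vertices of the side of size $k$ and $j$ of the other side, then the conditional density is
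\[
\bigl(t(K_{i,j},H_0)\,t(K_{k-i,m-j},H_0)\,w^{i(m-j)+(k-i)j}\bigr)^\ell,
\]
which is at most $w^{km\ell}$ by \eqref{eq-jensen}. So \eqref{eq-gap} gives $t(G_d,H_1)>t(K_{k,m},H_1)$ for some large $\ell$.

Finally, replace each vertex of $H_1$ by $b$ vertices, and join pairs independently with probabilities given by the weights. Add a vertex adjacent to all others, and attach a leaf to it. The resulting graph $H$ is connected and non-regular. For each fixed $F$, Chebyshev's inequality shows that $t(F,H)\to t(F,H_1)$ in probability as $b\to\infty$. So some such $H$ has $t(G_d,H)>t(K_{k,m},H)$. Both $G_d$ and $K_{k,m}$ have $n$ vertices, and the theorem follows.
\end{proof}

\section{Concluding Remarks}

Let $f(k)$ be the least integer $f\ge k$ such that every $f$-connected graph $G$, of any order $n$, satisfies $\hom(G,H)\le\hom(K_{k,n-k},H)$ for all $H$. Sidorenko's theorem says that $f(1)=1$. We have shown that $f(k)$ exists for every $k$, that $f(k)=O(k^3\log k)$, and that $f(k)/k\to\infty$.

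\begin{question}
What is the order of growth of $f(k)$? What is $f(2)$?
\end{question}

The graphs in Theorem \ref{thm-lower} are dense, and their order is linear in $k$. Larger graphs might behave better.

\begin{question}
Does connectivity $O(k)$ suffice when $n$ is large in terms of $k$ alone?
\end{question}

There is a parallel with the rigidity of frameworks. Inequality \eqref{eq-pin} corresponds to the fact that a point in $\mathbb{R}^k$ is held in place by $k$ generic bars. Vill\'anyi \cite{Vil} proved the conjecture of Lov\'asz and Yemini that every $k(k+1)$-connected graph is generically rigid in $\mathbb{R}^k$. A graph is rigid in $\mathbb{R}^1$ exactly when it is connected, so the case $k=1$ of our last question is Sidorenko's theorem. A positive answer in general would give $f(k)\le k(k+1)$.

\begin{question}
Let $G$ be generically rigid in $\mathbb{R}^k$, with $n>k$ vertices. Is $\hom(G,H)\le\hom(K_{k,n-k},H)$ for every $H$?
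\end{question}

\end{document}
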